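\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\N}{{\mathbb N}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\lapD}{-\Delta_{\mathrm D}}
\newcommand{\Wop}{W_\sigma^{\mathrm{op}}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Optimal Hardy weights via the Green matrix]{Optimal fractional Hardy weights on the discrete half-line via the Green matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 26D15; Secondary 39A12, 47B39}
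\keywords{discrete Hardy inequality, fractional Laplacian, Green matrix, optimality}

\begin{abstract}
\v{S}tampach and Waclawek established explicit optimal Hardy weights for the powers $(\lapD)^\sigma$, $1<\sigma<3/2$, of the discrete Dirichlet Laplacian on the half-line. We give a short proof of their theorem which treats all $0<\sigma<3/2$ at once. It rests on the fact that the matrices of the negative powers of $\lapD$ have positive entries and obey the semigroup law. The Hardy inequality follows by expanding one square, and its optimality by testing on the Riesz sequences. No factorisation, kernel estimate or cut-off function is needed. In a separate section, we recover the second family of optimal weights of the same authors from a general criterion.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}

The discrete Dirichlet Laplacian acts on $\ell^2(\N)$, $\N=\{1,2,\dots\}$, by
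\[
(\lapD u)_n=-u_{n-1}+2u_n-u_{n+1},\qquad u_0:=0.
\]
A \emph{Hardy weight} for its power $(\lapD)^\sigma$, $\sigma>0$, is a sequence $W\geq0$, not identically zero, such that
\begin{equation}\label{eq:hardy}
\sum_{n=1}^\infty W_n|u_n|^2\leq\|u\|_\sigma^2:=\langle u,(\lapD)^\sigma u\rangle
\quad\text{for all }u\in\ell^2(\N).
\end{equation}
Gerhat, Krej\v{c}i\v{r}\'ik and \v{S}tampach~\cite{GKS} showed that such weights exist precisely when $\sigma<3/2$. Das and de la Fuente-Fern\'andez~\cite{DF} found an optimal one for $\sigma\leq1$, adapting the work of Keller and Nietschmann~\cite{KN} on the integers. In this range, $(\lapD)^\sigma$ is a graph Laplacian.

For $1<\sigma<3/2$, the off-diagonal entries of $(\lapD)^\sigma$ take both signs. This case was settled by \v{S}tampach and Waclawek~\cite{SW}. They factor the operator through a fractional Neumann Laplacian, extend the factorisation to unbounded sequences using asymptotics of the matrix entries, and combine a local and a non-local ground state transform. Optimality is then obtained by estimating both remainders on smooth logarithmic cut-offs.

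We work with the inverse operator instead. Its matrix, the Green matrix, has positive entries for every $0<\sigma<3/2$, so the exponent $\sigma=1$ plays no special role and the entries of $(\lapD)^\sigma$ are never needed. The proof uses only standard convergence theorems and classical properties of the Gamma function.

The ingredients have precedents. The Green kernel of $(\lapD)^\sigma$ already appears in~\cite{GKS}, where a Hilbert--Schmidt bound leads to non-optimal weights. Proposition~\ref{prop:schur} is the Schur test with its remainder retained, in the form of Selberg's inequality; see~\cite{B}. Passing to the inverse is classical in the continuum~\cite{H}, where ground state representations for Riesz potentials were given by Moroz and Van Schaftingen~\cite{MVS}. The idea of reaching the threshold weight through the ground states of the weights below it is due to Hake, Keller and Pogorzelski~\cite[Section~3]{HKP1}, see also~\cite{HKP2}. They treat $\sigma\leq1$ by means of criticality theory on graphs and uniform asymptotics of Riesz kernels. Here these tools are replaced by the semigroup law and two pointwise inequalities between the weights (Lemma~\ref{lem:compare}).

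\subsection{Main results}

We use the notion of optimality of~\cite{SW}.

\begin{definition}
A Hardy weight $W$ for $(\lapD)^\sigma$ is
\begin{enumerate}[label=\normalfont(\roman*)]
\item \emph{critical} if no other Hardy weight dominates it pointwise;
\item \emph{non-attainable in $\ell^2(\N)$} if equality in~\eqref{eq:hardy} forces $u=0$;
\item \emph{optimal near infinity} if, for all $M\in\N$ and $\varepsilon>0$, some $u\in\ell^2(\N)$ vanishing for $n<M$ satisfies $\|u\|_\sigma^2<(1+\varepsilon)\sum_nW_n|u_n|^2$.
\end{enumerate}
It is \emph{optimal in $\ell^2(\N)$} if (i)--(iii) all hold.
\end{definition}

For $0<\sigma<\alpha<3/2$, the weights of~\cite{DF,SW} are
\begin{equation}\label{eq:W}
W_{\alpha,\sigma}(n):=4^\sigma\frac{\Gamma(\frac32-\alpha+\sigma)\Gamma(\alpha)}
{\Gamma(\alpha-\sigma)\Gamma(\frac32-\alpha)}\,\frac{\Gamma(n+\alpha-\sigma-1)\Gamma(n-\alpha+2)}{\Gamma(n-\alpha+\sigma+2)\Gamma(n+\alpha-1)}.
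\end{equation}
Put $\alpha^*:=(3+2\sigma)/4$ and
\[
\Wop(n):=W_{\alpha^*,\sigma}(n)=4^\sigma
\frac{\Gamma^{2}(\frac{3+2\sigma}{4})}{\Gamma^{2}(\frac{3-2\sigma}{4})}\,
\frac{\Gamma(n-\frac{1+2\sigma}{4})\Gamma(n+\frac{5-2\sigma}{4})}{\Gamma(n-\frac{1-2\sigma}{4})\Gamma(n+\frac{5+2\sigma}{4})}.
\]

\begin{theorem}\label{thm:main}
Let $0<\sigma<\alpha<3/2$.
\begin{enumerate}[label=\normalfont(\roman*),itemsep=2pt]
\item The Hardy inequality~\eqref{eq:hardy} holds with $W=W_{\alpha,\sigma}$.
\item If $\alpha\leq\alpha^*$, then $W_{\alpha,\sigma}$ is critical. If $\alpha>\alpha^*$, then it is not critical, and in fact $W_{\alpha,\sigma}(n)<\Wop(n)$ for every $n\in\N$.
\item $W_{\alpha,\sigma}$ is non-attainable in $\ell^2(\N)$ if and only if $\alpha\geq3/4$.
\item $\Wop$ is optimal in $\ell^2(\N)$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $\sigma>1$, the condition in (iii) is automatic, so Theorem~\ref{thm:main} contains all of~\cite[Theorem~1.2]{SW}. For $\sigma\leq1$, compare~\cite[Theorem~1.1]{DF}.
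\end{remark}

The Green matrix also yields the second result of~\cite{SW}.

\begin{theorem}[{\cite[Theorem~1.6]{SW}}]\label{thm:second}
For $0<\sigma<3/2$, the formula
\[
\widehat W_\sigma^{\mathrm{op}}(n):=\frac{\Gamma^2(\sigma+\frac12)}{\pi}\left(\frac{4^\sigma\Gamma(2n-1)}{\Gamma(2n-1+2\sigma)}+\sin(\pi\sigma)\frac{\Gamma(n)\Gamma(n-\sigma+1)}{\Gamma(n+\frac32)\Gamma(n+\sigma-\frac12)}\right)
\]
defines a Hardy weight for $(\lapD)^\sigma$ which is optimal in $\ell^2(\N)$.
\end{theorem}

We deduce it from Proposition~\ref{prop:general}, by which every positive sequence comparable to $n^{-\sigma-1/2}$ generates an optimal weight.

\subsection{Organisation}

Section~\ref{sec:pre} introduces the Green matrices and the basic inequalities, and Section~\ref{sec:main} completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:second} is needed only for Theorem~\ref{thm:second}.

\section{Preliminaries}\label{sec:pre}

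\subsection{Notation}

Fix $\sigma\in(0,3/2)$ and abbreviate $W_\alpha:=W_{\alpha,\sigma}$. On $(0,\pi)$, let
\[
\lambda(\theta):=2-2\cos\theta=4\sin^2(\theta/2),\qquad e_n(\theta):=\sqrt{2/\pi}\,\sin(n\theta).
\]
The sine transform $Su:=\sum_nu_ne_n$ is unitary from $\ell^2(\N)$ onto $L^2:=L^2(0,\pi)$ and turns $\lapD$ into multiplication by $\lambda$. The norm of $L^2$ is $\|\cdot\|$, and inner products are linear in the second argument. For positive sequences, $x_n\asymp y_n$ means that $x_n/y_n$ and $y_n/x_n$ are bounded in $n$.

We shall use the asymptotics $\Gamma(x+c)/\Gamma(x)\sim x^c$ as $x\to\infty$, and the formula
\begin{equation}\label{eq:digamma}
\frac{\mathrm d}{\mathrm dx}\log\frac{\Gamma(x+c)}{\Gamma(x)}=\sum_{j=0}^\infty\frac{c}{(x+j)(x+c+j)},\qquad x,c>0;
\end{equation}
see~\cite[Eqs.~(5.11.12) and (5.7.6)]{DLMF}.

\subsection{Green matrices and Riesz sequences}

For $0<\beta<3/2$, define the \emph{Green matrix} and the \emph{Riesz sequence} by
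\[
G_\beta(m,n):=\int_0^\pi\lambda^{-\beta}e_me_n\dd\theta,\qquad I_\beta(n):=G_\beta(n,1).
\]
The integral converges absolutely, since the integrand is $\mathcal O(\theta^{2-2\beta})$ at $0$. Up to normalisation, formula~\eqref{eq:I} below appears in~\cite{DF}.

\begin{lemma}\label{lem:green}
Let $m,n\in\N$ and $\beta,\gamma\in(0,3/2)$.
\begin{enumerate}[label=\normalfont(\roman*),itemsep=2pt]
\item The number $2^\beta G_\beta(m,n)$ is positive and non-decreasing in $\beta$.
\item If $\beta+\gamma<3/2$, then $\sum_{l=1}^\infty G_\beta(m,l)G_\gamma(l,n)=G_{\beta+\gamma}(m,n)$. In particular, $G_\beta I_\gamma=I_{\beta+\gamma}$.
\item We have
\begin{equation}\label{eq:I}
I_\beta(n)=\frac{4^{1-\beta}\,\Gamma(\frac32-\beta)}{\sqrt\pi\,\Gamma(\beta)}\,\frac{n\,\Gamma(n+\beta-1)}{\Gamma(n-\beta+2)}\asymp n^{2\beta-2}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Claims (i) and (ii): Write $\lapD=2-A$, where $A$ is the adjacency matrix of $\N$. As $A$ has norm $2$, the binomial series gives, for $\varepsilon>0$,
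\[
\int_0^\pi\frac{e_me_n}{(\lambda+\varepsilon)^{\beta}}\dd\theta=(\lapD+\varepsilon)^{-\beta}_{m,n}
=\sum_{j=0}^\infty\frac{\beta(\beta+1)\cdots(\beta+j-1)}{j!\,(2+\varepsilon)^{\beta+j}}\,(A^j)_{m,n}.
\]
All terms are non-negative, and the one with $j=|m-n|$ is positive. By dominated convergence on the left and monotone convergence on the right,
\begin{equation}\label{eq:monotone}
0<(\lapD+\varepsilon)^{-\beta}_{m,n}\uparrow G_\beta(m,n)\quad\text{as }\varepsilon\downarrow0,
\end{equation}
and $G_\beta(m,n)$ equals the series with $\varepsilon=0$. This gives (i). Claim (ii) follows by monotone convergence from the matrix identity $(\lapD+\varepsilon)^{-\beta}(\lapD+\varepsilon)^{-\gamma}=(\lapD+\varepsilon)^{-\beta-\gamma}$.

Claim (iii): Put $y_n:=I_\beta(n)/n$. Since $\lambda'=2\sin\theta$ and $\lambda^{1-\beta}\sin(n\theta)$ vanishes at both endpoints, integration by parts gives $\int_0^\pi\lambda^{1-\beta}\cos(n\theta)\dd\theta=\pi(\beta-1)y_n$. Integrating the identity
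\[
2\sin\theta\,\bigl(\sin((n+1)\theta)-\sin(n\theta)\bigr)=\lambda(\theta)\bigl(\cos((n+1)\theta)+\cos(n\theta)\bigr)
\]
against $\lambda^{-\beta}/\pi$, we get $(n+1)y_{n+1}-ny_n=(\beta-1)(y_{n+1}+y_n)$, that is,
\[
(n-\beta+2)\,y_{n+1}=(n+\beta-1)\,y_n.
\]
The initial value is the beta integral $y_1=\frac2\pi4^{1-\beta}B(\frac32-\beta,\frac32)$, and~\eqref{eq:I} follows.
\end{proof}

Comparing~\eqref{eq:W} with~\eqref{eq:I}, we see that
\begin{equation}\label{eq:ratio}
W_\alpha=\frac{I_{\alpha-\sigma}}{I_\alpha}
\qquad\text{and}\qquad
\Wop(n)I_{\alpha^*}^2(n)\asymp\frac1n.
\end{equation}

\subsection{A Schur test with remainder}

The functions $k_n:=\lambda^{-\sigma/2}e_n$ belong to $L^2$, and $\langle k_m,k_n\rangle=G_\sigma(m,n)$. For $u\in\ell^2(\N)$, the function $\phi:=\lambda^{\sigma/2}Su$ satisfies
\begin{equation}\label{eq:phi}
\|\phi\|=\|u\|_\sigma\qquad\text{and}\qquad\langle k_n,\phi\rangle=u_n.
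\end{equation}
Call a real sequence $V$ \emph{admissible} if it has at most finitely many negative terms and~\eqref{eq:hardy} holds with $V$ in place of $W$. Since $\lambda^{\sigma/2}L^2$ is dense in $L^2$, it follows from~\eqref{eq:phi} and Fatou's lemma that every admissible $V$ satisfies
\begin{equation}\label{eq:bessel}
\sum_{n=1}^\infty V_n|\langle k_n,\phi\rangle|^2\leq\|\phi\|^2\quad\text{for all }\phi\in L^2.
\end{equation}

\begin{proposition}\label{prop:schur}
Let $f$ be a positive sequence such that all entries of $g:=G_\sigma f$ are finite. Put $W:=f/g$ and
\[
R[v]:=\sum_{1\leq n<m}G_\sigma(m,n)f_mf_n|v_m-v_n|^2.
\]
Then, for all $u\in\ell^2(\N)$,
\[
\sum_{n=1}^\infty W_n|u_n|^2+R[u/g]\leq\|u\|_\sigma^2.
\]
In particular, $W$ is a Hardy weight, and it is non-attainable in $\ell^2(\N)$ if $g\notin\ell^2(\N)$.
\end{proposition}

\begin{proof}
For finitely supported $v$, put $\psi:=\sum_nf_nv_nk_n$. Expanding $|v_m-v_n|^2$ and using $G_\sigma f=g$, we obtain
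\begin{equation}\label{eq:identity}
\|\psi\|^2=\sum_{n=1}^\infty f_ng_n|v_n|^2-R[v].
\end{equation}
Choose $v_n:=u_n/g_n$ for $n\leq N$ and $v_n:=0$ otherwise, and let $\phi$ be as in~\eqref{eq:phi}. Both $\langle\psi,\phi\rangle$ and the sum in~\eqref{eq:identity} equal $\sum_{n\leq N}W_n|u_n|^2$. Hence
\[
0\leq\|\phi-\psi\|^2=\|u\|_\sigma^2-\sum_{n=1}^NW_n|u_n|^2-R[v].
\]
Keep only the terms with $m\leq N$ in $R[v]$ and let $N\to\infty$ to get the inequality. Finally, equality in~\eqref{eq:hardy} forces $R[u/g]=0$. As all $G_\sigma(m,n)$ are positive, $u$ is then a multiple of $g$.
\end{proof}

\subsection{Comparison of the weights}

\begin{lemma}\label{lem:compare}
\leavevmode
\begin{enumerate}[label=\normalfont(\roman*),itemsep=2pt]
\item If $\alpha^*<\alpha<3/2$, then $W_\alpha(n)<\Wop(n)$ for all $n\geq1$.
\item If $\sigma<\alpha<\alpha^*$, then $W_\alpha(n)\leq\bigl(1+\frac{\sigma}{n-1}\bigr)\Wop(n)$ for all $n\geq2$.
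\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:digamma}, the function $\rho(x):=\Gamma(x+\sigma)/\Gamma(x)$ is increasing and strictly log-concave on $(0,\infty)$. Thus, for fixed $x+y$, the product $\rho(x)\rho(y)$ strictly decreases as $|x-y|$ grows. With $a:=(3-2\sigma)/4\in(0,3/4)$ and $t:=\alpha-\alpha^*\in(-a,a)$, formula~\eqref{eq:W} reads
\[
W_\alpha(n)=4^\sigma\frac{\rho(a+t)\,\rho(a-t)}{\rho(n-1+a+t)\,\rho(n+\frac12+a-t)}.
\]
The numerator is largest at $t=0$. The two arguments in the denominator have a sum independent of $t$ and lie at distance $3/2-2t>0$. So the denominator strictly increases with $t$, which proves (i). For $t<0$ and $n\geq2$, the bound on the numerator and the monotonicity of $\rho$ give
\[
\frac{W_\alpha(n)}{\Wop(n)}\leq\frac{\rho(n-1+a)}{\rho(n-1+a+t)}\leq\frac{\rho(n)}{\rho(n-1)}=1+\frac{\sigma}{n-1}.\qedhere
\]
\end{proof}

\section{Proof of the first main result: Theorem~\ref{thm:main}}\label{sec:main}

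\subsection{Fractional Hardy inequality}

Apply Proposition~\ref{prop:schur} to $f=I_{\alpha-\sigma}$. Then $g=I_\alpha$ by Lemma~\ref{lem:green}(ii), and $W=W_\alpha$ by~\eqref{eq:ratio}. This is claim~(i).

\subsection{Criticality}\label{subsec:crit}

The next lemma gives both criticality and optimality near infinity.

\begin{lemma}\label{lem:key}
Let $\sigma<\alpha\leq\alpha^*$, and let $V$ be admissible with $V_n\geq W_\alpha(n)$ for all large $n$. Then
\[
\sum_{n=1}^\infty\bigl(V_n-W_\alpha(n)\bigr)I_\alpha^2(n)\leq0.
\]
\end{lemma}

\begin{proof}
Let $\sigma<\beta<\alpha^*$, so that $0<2\beta-\sigma<3/2$, and put $\phi_\beta:=\lambda^{\sigma/2-\beta}e_1$. By Lemma~\ref{lem:green}(ii),
\begin{equation}\label{eq:energy}
\|\phi_\beta\|^2=G_{2\beta-\sigma}(1,1)=\sum_{n=1}^\infty I_{\beta-\sigma}(n)I_\beta(n)=\sum_{n=1}^\infty W_\beta(n)I_\beta^2(n)<\infty.
\end{equation}
Since $\langle k_n,\phi_\beta\rangle=I_\beta(n)$, inequality~\eqref{eq:bessel} yields
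\begin{equation}\label{eq:beta}
\sum_{n=1}^\infty\bigl(V_n-W_\beta(n)\bigr)I_\beta^2(n)\leq0.
\end{equation}
If $\alpha<\alpha^*$, it suffices to take $\beta=\alpha$.

If $\alpha=\alpha^*$, we let $\beta\uparrow\alpha^*$. Each term of~\eqref{eq:beta} is continuous in $\beta$ by~\eqref{eq:I}. Fix $n_0\geq2$ such that $V_n\geq\Wop(n)$ for $n\geq n_0$. Lemma~\ref{lem:green}(i) gives $I_\beta\leq2^{\alpha^*-\beta}I_{\alpha^*}\leq2I_{\alpha^*}$. Hence, by Lemma~\ref{lem:compare}(ii),
\[
\bigl(V_n-W_\beta(n)\bigr)I_\beta^2(n)\geq-\frac{4\sigma}{n-1}\,\Wop(n)I_{\alpha^*}^2(n),\qquad n\geq n_0.
\]
The right-hand side does not depend on $\beta$ and is summable by~\eqref{eq:ratio}. Fatou's lemma therefore applies to~\eqref{eq:beta} and completes the proof.
\end{proof}

If $\alpha\leq\alpha^*$ and $V\geq W_\alpha$ is a Hardy weight, then all terms of the sum in Lemma~\ref{lem:key} are non-negative, and so $V=W_\alpha$. If $\alpha>\alpha^*$, then $W_\alpha$ lies strictly below the Hardy weight $\Wop$ by Lemma~\ref{lem:compare}(i). This proves claim~(ii).

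\subsection{Non-attainability}

If $\alpha\geq3/4$, then $I_\alpha\notin\ell^2(\N)$ by~\eqref{eq:I}, so $W_\alpha$ is non-attainable by Proposition~\ref{prop:schur}. If $\alpha<3/4$, then $\alpha<\alpha^*$ and $I_\alpha$ is the sequence of sine coefficients of $\lambda^{-\alpha}e_1\in L^2$. Thus $I_\alpha\in\ell^2(\N)$ and $\|I_\alpha\|_\sigma=\|\phi_\alpha\|$, and~\eqref{eq:energy} shows that $u=I_\alpha$ gives equality in~\eqref{eq:hardy}. This proves claim~(iii).

\subsection{Optimality at the critical parameter}\label{subsec:opt}

As $\alpha^*>3/4$, only the optimality of $W:=\Wop$ near infinity is left. (For graphs, it is a general consequence of null-criticality; see~\cite[Proposition~15]{HKP2}.) Suppose that it fails for some $M$ and $\varepsilon=2\delta>0$. Given $u\in\ell^2(\N)$, let $w_n:=u_n$ for $n<M$ and $w_n:=0$ otherwise. Then
\[
(1+2\delta)\sum_{n\geq M}W_n|u_n|^2\leq\|u-w\|_\sigma^2\leq(1+\delta)\bigl(\|u\|_\sigma^2+\delta^{-1}\|w\|_\sigma^2\bigr).
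\]
Since $\|w\|_\sigma^2\leq4^\sigma\sum_{n<M}|u_n|^2$, the sequence
\[
V_n:=-\frac{4^\sigma}{\delta}\quad\text{for }n<M,\qquad V_n:=\frac{1+2\delta}{1+\delta}\,W_n\quad\text{for }n\geq M,
\]
is admissible. But $\sum_n(V_n-W_n)I_{\alpha^*}^2(n)=+\infty$ by~\eqref{eq:ratio}, which contradicts Lemma~\ref{lem:key}. This proves claim~(iv), and with it Theorem~\ref{thm:main}.\qed

\section{Proof of the second main result: Theorem~\ref{thm:second}}\label{sec:second}

\subsection{A general criterion}

Outside the family $W_\alpha$ we do use a logarithmic cut-off, but the semigroup law makes the estimate short.

\begin{proposition}\label{prop:general}
Let $f$ be a positive sequence with $f_n\asymp n^{-\sigma-1/2}$. Then $g:=G_\sigma f$ has finite entries, and $W:=f/g$ is an optimal Hardy weight for $(\lapD)^\sigma$ in $\ell^2(\N)$.
\end{proposition}

\begin{proof}
Let $a:=(3-2\sigma)/4$. By Lemma~\ref{lem:green}, we have $f_n\asymp I_a(n)$ and $g_n\asymp I_{\sigma+a}(n)\asymp n^{\sigma-1/2}$. So $g\notin\ell^2(\N)$, and $W$ is a non-attainable Hardy weight by Proposition~\ref{prop:schur}. Moreover, $W_ng_n^2\asymp1/n$. Criticality and optimality near infinity now follow as in Subsections~\ref{subsec:crit} and~\ref{subsec:opt} from the analogue of Lemma~\ref{lem:key}: if $V$ is admissible and $V_n\geq W_n$ for all large $n$, then
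\begin{equation}\label{eq:key2}
\sum_{n=1}^\infty(V_n-W_n)g_n^2\leq0.
\end{equation}

To prove this, let $N\geq2$ and put
\[
v_n:=\max\Bigl\{0,1-\frac{\log n}{\log N}\Bigr\},\qquad\psi:=\sum_{n=1}^\infty f_nv_nk_n,\qquad u_n:=\langle k_n,\psi\rangle.
\]
Then $\|\psi\|^2=\sum_nf_nv_nu_n$, and $u_n=\sum_mG_\sigma(n,m)f_mv_m\uparrow g_n$ as $N\to\infty$. From $u_n^2\geq2u_ng_nv_n-g_n^2v_n^2$ and~\eqref{eq:identity}, we get
\[
\sum_{n=1}^\infty W_nu_n^2\geq2\|\psi\|^2-\sum_{n=1}^\infty f_ng_nv_n^2=\|\psi\|^2-R[v].
\]
By~\eqref{eq:bessel}, the left-hand side is finite and $\sum_nV_nu_n^2\leq\|\psi\|^2$. Hence $\sum_n(V_n-W_n)u_n^2\leq R[v]$.

It remains to show that $R[v]\to0$, for then Fatou's lemma gives~\eqref{eq:key2}. Below, $C$ denotes constants depending only on $\sigma$ and $f$. We have $\log^2x\leq Cx^a$ for $x\geq1$, $m^af_m\asymp I_{3a/2}(m)$, and $\sigma+3a/2<\sigma+2a=3/2$. Lemma~\ref{lem:green} thus yields
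\[
\sum_{m>n}G_\sigma(m,n)f_m\log^2\frac mn\leq Cn^{-a}I_{\sigma+3a/2}(n)\leq Cn^{\sigma-1/2}.
\]
For $n<m$, the difference $|v_m-v_n|$ is at most $\log(m/n)/\log N$ and vanishes if $n\geq N$. Therefore
\[
R[v]\leq\frac{C}{\log^2N}\sum_{n<N}\frac1n\longrightarrow0\quad\text{as }N\to\infty.\qedhere
\]
\end{proof}

\subsection{The explicit weight}

Put $s:=\sigma+1/2\in(1/2,2)$ and, following~\cite{SW}, let $g_n:=\Gamma(n+s-1)/\Gamma(n)$. We look for $f$ with $G_\sigma f=g$. For $|z|<1$, we have $\sum_ng_nz^n=\Gamma(s)z(1-z)^{-s}$. Taking imaginary parts at $z=re^{\mathrm i\theta}$ and letting $r\uparrow1$, we find
\[
g_n=\frac2\pi\int_0^\pi F(\theta)\sin(n\theta)\dd\theta,\qquad
F(\theta):=\Gamma(s)\,\lambda^{-s/2}(\theta)\sin\bigl(\theta+\tfrac s2(\pi-\theta)\bigr).
\]
Dominated convergence applies here because $|1-z|^2\geq r\lambda(\theta)$ and $s<2$. As $s>1/2$, the function $\lambda^\sigma F$ lies in $L^2$, so
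\[
f_n:=\frac2\pi\int_0^\pi\lambda^\sigma(\theta)F(\theta)\sin(n\theta)\dd\theta
\]
defines an element of $\ell^2(\N)$. The substitution $\theta=\pi-t$ gives
\[
f_n=(-1)^{n+1}\Gamma(s)\bigl(J(n-1+\tfrac s2)-J(n+1-\tfrac s2)\bigr),
\]
where, by Cauchy's beta integral~\cite[Eq.~(5.12.5)]{DLMF},
\[
J(b):=\frac1\pi\int_0^\pi\bigl(2\cos\tfrac t2\bigr)^{s-1}\cos(bt)\dd t=\frac{\Gamma(s)}{\Gamma(\frac{s+1}2+b)\,\Gamma(\frac{s+1}2-b)}.
\]
The reflection formula turns this into
\[
f_n=\frac{\Gamma^2(s)}{\pi}\left(\frac{\Gamma(n-\frac12)}{\Gamma(n+\sigma)}+\sin(\pi\sigma)\frac{\Gamma(n+1-\sigma)}{\Gamma(n+\frac32)}\right).
\]
The two quotients are the values of $\Gamma(x)/\Gamma(x+s)$ at $x=n-1/2$ and at the larger point $x=n+1-\sigma$. By~\eqref{eq:digamma}, the first exceeds the second. Since $\sin(\pi\sigma)>-1$, we conclude that $f_n>0$ and $f_n\asymp n^{-s}$. Furthermore,
\[
\bigl((\lapD+\varepsilon)^{-\sigma}f\bigr)_n=\frac2\pi\int_0^\pi\Bigl(\frac{\lambda(\theta)}{\lambda(\theta)+\varepsilon}\Bigr)^{\sigma}F(\theta)\sin(n\theta)\dd\theta.
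\]
Letting $\varepsilon\downarrow0$, with~\eqref{eq:monotone} on the left and dominated convergence on the right, gives $G_\sigma f=g$. Finally, $f/g=\widehat W_\sigma^{\mathrm{op}}$ by the duplication formula, so Theorem~\ref{thm:second} follows from Proposition~\ref{prop:general}.\qed

\begin{thebibliography}{99}

\bibitem{B}
\textsc{Bombieri, E.} A note on the large sieve. \emph{Acta Arith. 18} (1971), 401--404.

\bibitem{DF}
\textsc{Das, U., and de la Fuente-Fern\'andez, R.} An optimal fractional Hardy inequality on the discrete half-line. arXiv:2507.06716.

\bibitem{GKS}
\textsc{Gerhat, B., Krej\v{c}i\v{r}\'ik, D., and \v{S}tampach, F.} Criticality transition for positive powers of the discrete Laplacian on the half line. arXiv:2307.09919.

\bibitem{HKP1}
\textsc{Hake, P., Keller, M., and Pogorzelski, F.} Optimal Hardy inequality for fractional Laplacians on the lattice. arXiv:2601.00902.

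\bibitem{HKP2}
\textsc{Hake, P., Keller, M., and Pogorzelski, F.} Positive criticality and optimal Hardy inequality for fractional Laplacians. arXiv:2605.19423.

\bibitem{H}
\textsc{Herbst, I. W.} Spectral theory of the operator $(p^2+m^2)^{1/2}-Ze^2/r$. \emph{Comm. Math. Phys. 53} (1977), 285--294.

\bibitem{KN}
\textsc{Keller, M., and Nietschmann, M.} Optimal Hardy inequality for fractional Laplacians on the integers. arXiv:2207.12097.

\bibitem{MVS}
\textsc{Moroz, V., and Van Schaftingen, J.} Nonlocal Hardy type inequalities with optimal constants and remainder terms. arXiv:1208.6447.

\bibitem{DLMF}
\emph{NIST Digital Library of Mathematical Functions.} \url{https://dlmf.nist.gov/}.

\bibitem{SW}
\textsc{\v{S}tampach, F., and Waclawek, J.} Optimal Hardy weights for the fractional discrete Dirichlet Laplacian on the half-line. arXiv:2610.31171.

\end{thebibliography}

\end{document}
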